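# A short proof of global existence for vortex sheets of arbitrary sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Li recently proved that every compactly supported signed measure in $H^{-1}(\mathbb R^2)$ is the initial vorticity of a global weak Euler flow that is eventually smooth and whose vorticity stays bounded in $L^1$, with an almost sharp bound. We give a short, self-contained proof of the full theorem. It uses one explicit subsolution, and its building block is a thin bump that oscillates along its own axis. The proof also removes the assumption of compact support and gives uncountably many solutions for each datum.

## 1. Introduction

We consider the Euler equations on the plane,
$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0,$$
when the initial vorticity $\omega_0=\operatorname{curl}u_0$ is a finite signed measure. We write $\|\omega_0\|=|\omega_0|(\mathbb R^2)$.

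### Previous results

The existence problem for such data goes back to DiPerna and Majda [7]. Delort [5] solved it when $\omega_0\in H^{-1}$ is a compactly supported measure of one sign plus an $L^p$ function; see Vecchi–Wu [12] for $p=1$. Lopes Filho, Nussenzveig Lopes and Xin [9] treated a one-signed measure in a half-plane together with its odd reflection. Wiedemann [13] and Demmel–Wiedemann [6] constructed weak solutions for all periodic $L^2$ data, and Mengual–Székelyhidi [11] did so for regular sheets of mixed sign. These three works do not bound the vorticity at positive times.

Bruè, Colombo and Kumar [1] constructed nonunique periodic solutions with vorticity in $C_tL^p_x$, for some $p>1$ and a dense set of data. Adapting their scheme, Li [8, Theorem 2] settled the problem for all compactly supported signed measures in $H^{-1}$. To my knowledge, that is the only previous proof.

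### The theorem

Let $K(x)=x^\perp/(2\pi|x|^2)$. Fix a radial $b\in C_c^\infty(\mathbb R^2)$ and put $\sigma=K*b$. This is a smooth stationary Euler flow of circulation $\int b$. It is $O(|x|^{-1})$ at infinity, so $\sigma\in L^3\cap L^\infty$.

**Theorem 1.** *Let $u_0\in\sigma+L^2(\mathbb R^2)$ be divergence free, and suppose that $\omega_0=\operatorname{curl}u_0$ is a finite signed measure. For every $\varepsilon>0$ there are uncountably many divergence-free fields $u$ with the following properties.*

**(a)** *For every $L>2$, $u-\sigma\in C([0,\infty);L^2)\cap C^1([0,\infty);H^{-L})$. Moreover $u(0)=u_0$, and*
$$\int_0^\infty\!\!\int_{\mathbb R^2}\big(u\cdot\partial_t\phi+u\otimes u:\nabla\phi\big)\,dx\,dt+\int_{\mathbb R^2}u_0\cdot\phi(0)\,dx=0$$
*for every divergence-free $\phi\in C_c^\infty([0,\infty)\times\mathbb R^2;\mathbb R^2)$.*

**(b)** *The vorticity $\omega=\operatorname{curl}u$ lies in $C((0,\infty);L^1)$, and*
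$$\sup_{t>0}\|\omega(t)\|_{L^1}\le\|\omega_0\|+\varepsilon .$$
*As $t\downarrow0$, $\omega(t)\overset{*}{\rightharpoonup}\omega_0$ and $\|\omega(t)\|_{L^1}\to\|\omega_0\|$.*

**(c)** *For $t\ge\varepsilon$, $u$ agrees with a smooth global Euler flow.*

This contains Li's theorem. Given a compactly supported measure $\omega_0\in H^{-1}$, put $u_0=K*\omega_0$ and choose $b$ with $\int b=\omega_0(\mathbb R^2)$. Then
$$|\widehat{u_0-\sigma}(k)|=|k|^{-1}\,|\widehat{\omega_0-b}(k)|.$$
This is bounded near $k=0$, because $\omega_0-b$ has compact support and zero mass. It is square integrable at infinity, because $\omega_0-b\in H^{-1}$. Hence $u_0\in\sigma+L^2$. Also, (a) implies that $u\in L^\infty_{\rm loc}L^2_{\rm loc}\cap\operatorname{Lip}_{\rm loc}H^{-L}_{\rm loc}$, so $u$ is a classical weak solution in the sense of [8, Definition 1].

### What is new

The main contribution is the proof, which rests on three observations.

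1. **No exact travelling solution is needed.** The norm $\|w\|_{L^2}+\|\operatorname{curl}w\|_{L^1}$ is scale invariant, so it suffices to halve the Reynolds stress at each stage, with any fixed constant in the cost. A fixed thin bump does this. It replaces the Lamb–Chaplygin dipole of [1, 8].

2. **The block need not sweep the plane.** It oscillates harmonically about finitely many points in turn, and the points come from a convexity argument. This replaces the variable core radius, the trajectory equation, the families of stripes and the quadrature estimates of [8].

3. **One formula attains the datum.** The stress need not vanish at $t=0$. We can therefore start from $U(t)+e^{t^3\Delta}(u_0-U(0))$, where $U$ is a single smooth flow. In [8], infinitely many smooth flows with matched moments are glued together.

In addition, the heat semigroup supplies the only inverse divergence we use. No moment conditions arise, and the iterates never have to be smoothed.

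Several ideas are borrowed. The iteration on the Reynolds stress is due to De Lellis and Székelyhidi [4]. The use of one concentrated moving block, whose force is smoothed, averaged in time and compensated by a time corrector, is due to Bruè, Colombo and Kumar [1]. They also remark that jets should suffice for $L^1$ vorticity, though not beyond it. Elongated jets and accelerating jets appear in [2] and [3]. The strategy of removing a small $L^1$ stress at a cost measured in the norm above is Li's [8]. Subsolutions built by time-dependent smoothing appear in [6, 13].

As in [8], nothing is claimed about the energy inequality or the vanishing viscosity limit.

## 2. Preliminaries

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^2)$, using the Euclidean norm on vectors and matrices. Put $H^\infty=\bigcap_kH^k$. Let $\mathcal S$ be the space of $L^1$ fields of symmetric $2\times2$ matrices. Let $X$ be the Banach space of divergence-free fields with finite norm
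$$\|w\|_X=\|w\|_2+\|\operatorname{curl}w\|_1 .$$

We use two classical facts.

* **The Leray projection** $\mathbb P$, with Fourier symbol $I-k\otimes k/|k|^2$, is bounded on $L^p$ for $1<p<\infty$. It preserves the curl and commutes with translations, rotations and dilations.

* **Smooth flows are global** [10, Chapter 3]. If $U_0\in\sigma+H^\infty$ is divergence free, there is a smooth Euler flow $U$ with $U(0)=U_0$ and $U-\sigma\in C(\mathbb R;H^k)$ for all $k$. Its vorticity $\Omega$ is transported by an area-preserving flow. So if $\Omega(0)\in L^1$, then $\|\Omega(t)\|_1$ is constant, and $\Omega\in C(\mathbb R;L^1)$ by Scheffé's lemma.

**Equality up to pressure.** We write $f\equiv g$ if $f-g$ annihilates every test field $\chi(t)\phi(x)$ with $\chi,\phi\in C_c^\infty$ and $\operatorname{div}\phi=0$. For example,
$$\mathbb Pg\equiv g,\qquad \operatorname{div}(pI)\equiv0,\qquad \Delta g\equiv\operatorname{div}(\nabla g+\nabla g^{T}).$$
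If $\partial_tv+\operatorname{div}F\equiv0$ holds on two adjacent time intervals, and $v$ is continuous in time, then it holds on their union.

**An inverse divergence.** The kernel $\Gamma_\tau$ of $e^{\tau\Delta}$ satisfies $\|\nabla\Gamma_\tau\|_1=\frac{\sqrt\pi}{2}\tau^{-1/2}\le\tau^{-1/2}$. For a vector field $g\in L^1$ define
$$D_\tau g=\nabla e^{\tau\Delta}g+(\nabla e^{\tau\Delta}g)^T,\qquad B_\tau g=\int_0^\tau D_sg\,ds .$$
Both belong to $\mathcal S$, and
$$\partial_\tau e^{\tau\Delta}g\equiv\operatorname{div}D_\tau g,\qquad \|D_\tau g\|_1\le2\tau^{-1/2}\|g\|_1, \tag{1}$$
$$e^{\tau\Delta}g-g\equiv\operatorname{div}B_\tau g,\qquad \|B_\tau g\|_1\le4\tau^{1/2}\|g\|_1. \tag{2}$$

**Products.** By Hölder's inequality,
$$\|v\otimes w\|_1\le\|\sigma\|_3\|w\|_{3/2}+\|v-\sigma\|_2\|w\|_2. \tag{3}$$

**Subsolutions.** A *stress* on a compact time interval is a piecewise continuous map $R$ into $\mathcal S$. That is, it has finitely many discontinuities and has one-sided limits at each of them. We put $[R]=\operatorname*{ess\,sup}_t\|R(t)\|_1$.

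A *subsolution* on $[0,T]$ is a pair $(u,R)$, where $u\in\sigma+C([0,T];L^2)$ is divergence free, $R$ is a stress, and
$$\partial_tu+\operatorname{div}(u\otimes u+R)\equiv0 .$$
No sign condition is imposed on $R$.

**Proposition 2.** *There is an absolute constant $C_0$ with the following property. For every subsolution $(u,R)$ on $[0,T]$ there is $w\in C([0,T];X)$ such that $(u+w,0)$ is a subsolution and*
$$w(0)=w(T)=0,\qquad \sup_t\|w(t)\|_X\le C_0[R]^{1/2}.$$

We deduce the theorem from this in Section 3 and prove the proposition in Section 4.

## 3. Proof of Theorem 1

Put $\delta=(\varepsilon/(2C_0))^2$.

**Step 1: splitting the datum.** For $h>0$ let $U_0=e^{h\Delta}u_0$ and $z=u_0-U_0$. Since $\Delta=\nabla^\perp\operatorname{curl}$ on divergence-free fields,
$$z=-\int_0^h\nabla^\perp e^{s\Delta}\omega_0\,ds,\qquad U_0-\sigma=e^{h\Delta}(u_0-\sigma)+\int_0^he^{s\Delta}\nabla^\perp b\,ds .$$
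The first identity gives $\|z\|_1\le2\sqrt h\,\|\omega_0\|$. The second shows that $U_0-\sigma$ lies in $H^\infty$ and tends to $u_0-\sigma$ in $L^2$ as $h\to0$. So $z\to0$ in $L^1\cap L^2$, and hence in $L^{3/2}$. By (3), we can fix $h$ so that
$$\|U_0\otimes z+z\otimes U_0+z\otimes z\|_1<\delta. \tag{4}$$

**Step 2: the subsolution.** Let $U$ be the smooth flow with datum $U_0$, and let $\Omega$ be its vorticity. Note that $\Omega(0)=e^{h\Delta}\omega_0\in L^1$. Set
$$Z(t)=e^{t^3\Delta}z,\qquad \bar u=U+Z,\qquad R=-U\otimes Z-Z\otimes U-Z\otimes Z-3t^2D_{t^3}z .$$
Then $\bar u(0)=u_0$. By (1) and the Euler equations for $U$,
$$\partial_t\bar u+\operatorname{div}(\bar u\otimes\bar u+R)\equiv0 .$$
The last term of $R$ is continuous in $\mathcal S$ for $t>0$ and has norm at most $6\sqrt t\,\|z\|_1$. The other terms are continuous for $t\ge0$, by (3). Thus $R\in C([0,\infty);\mathcal S)$, and $\|R(0)\|_1<\delta$ by (4).

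The vorticity of $\bar u$ is
$$\operatorname{curl}\bar u(t)=e^{t^3\Delta}\omega_0+\zeta(t),\qquad \zeta(t)=\Omega(t)-e^{t^3\Delta}\Omega(0).$$
Here $\zeta\in C([0,\infty);L^1)$ and $\zeta(0)=0$. So we can fix $T\in(0,\varepsilon)$ with
$$\max_{[0,T]}\|R(t)\|_1<\delta,\qquad \max_{[0,T]}\|\zeta(t)\|_1<\varepsilon/2. \tag{5}$$

**Step 3: the solution.** Apply Proposition 2 to $(\bar u,R)$ on $[0,T]$ and put $u=\bar u+w$. Then $u(0)=u_0$ and $\|w(t)\|_X\le\varepsilon/2$. The function
$$\omega(t)-e^{t^3\Delta}\omega_0=\zeta(t)+\operatorname{curl}w(t)$$
belongs to $C([0,T];L^1)$, vanishes at $t=0$, and has $L^1$ norm at most $\varepsilon$.

The term $e^{t^3\Delta}\omega_0$ is continuous in $L^1$ for $t>0$, has norm at most $\|\omega_0\|$, and tends weak-$*$ to $\omega_0$ as $t\downarrow0$. By lower semicontinuity, its norm tends to $\|\omega_0\|$. This proves (b) on $(0,T]$.

Since $w(T)=0$, the field $u(T)=U(T)+e^{T^3\Delta}z$ lies in $\sigma+H^\infty$. Its vorticity is integrable. For $t\ge T$, define $u$ to be the smooth flow with this value at time $T$. That flow conserves $\|\omega\|_1$, so (b) and (c) hold.

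**Step 4: proof of (a).** We have $v=u-\sigma\in C([0,\infty);L^2)$. Since $\sigma$ is stationary,
$$\partial_tv+\operatorname{div}F\equiv0,\qquad F=v\otimes v+\sigma\otimes v+v\otimes\sigma .$$
For $L>2$, both $L^1$ and $L^2$ embed in $H^{1-L}$. Therefore $\mathbb P\operatorname{div}F\in C([0,\infty);H^{-L})$. The distribution
$$v(t)-v(0)+\int_0^t\mathbb P\operatorname{div}F\,ds\ \in H^{-L}$$
is divergence free. It is also curl free, as we see by testing the equation with $\nabla^\perp\psi$. Its Fourier transform is a function supported at the origin, so it vanishes.

Hence $v\in C^1([0,\infty);H^{-L})$ and $\partial_tu=-\mathbb P\operatorname{div}F$. For $\phi$ as in (a), the product rule gives
$$\frac d{dt}\int u\cdot\phi\,dx=\int\big(u\cdot\partial_t\phi+u\otimes u:\nabla\phi\big)\,dx .$$
Integrating in time proves (a).

**Step 5: uncountably many solutions.** Keep $h$ and $T$, and fix a nonzero divergence-free $\varphi\in C_c^\infty(\mathbb R^2;\mathbb R^2)$. In Step 2, replace $Z$ by $Z+\lambda t\Delta\varphi$, and include the extra term $-\lambda(\nabla\varphi+\nabla\varphi^T)$ in $R$. This is again a subsolution with datum $u_0$, and $\zeta$ changes by $\lambda t\operatorname{curl}\Delta\varphi$. For small $|\lambda|$ the strict inequalities (5) persist, so Steps 3 and 4 apply. The value $u(T)$ changes by $\lambda T\Delta\varphi$, so different $\lambda$ give different solutions. ∎

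## 4. Proof of Proposition 2

Fix $\theta=1/100$ and $\mathbf e=(1,0)$. For a function $F$ on $\mathbb R^2$, a length $r>0$ and a unit vector $\xi$, write
$$F_{r,\xi}(x)=r^{-2}F\big(x\cdot\xi/r,\ x\cdot\xi^\perp/r\big).$$

### 4.1. The needle

A slug of fluid moving at its own velocity solves the momentum equation with zero pressure. If it is long and thin, it is also nearly divergence free. The first lemma records this.

**Lemma 3.** *There is a probability density $G\in C_c^\infty(\mathbb R^2)$ such that $W=\mathbb P(G\mathbf e)$ satisfies*
$$\|W\otimes W-G\,\mathbf e\otimes\mathbf e\|_1\le\theta .$$

*Proof.* Mollifying the indicator of the unit square gives a probability density $g\in C_c^\infty$ with $\|g^2-g\|_1\le\theta/2$. Let $G(x)=g(x_1/\lambda,\lambda x_2)$. This change of variables preserves area. By Plancherel's theorem and dominated convergence,
$$\|W-G\mathbf e\|_2^2=\int\frac{k_1^2}{|k|^2}|\widehat G(k)|^2\,dk=\int\frac{k_1^2}{k_1^2+\lambda^4k_2^2}|\widehat g(k)|^2\,dk\longrightarrow0\qquad(\lambda\to\infty).$$
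Since $\|W\|_2\le\|G\|_2=\|g\|_2$, we have
$$\|W\otimes W-G\,\mathbf e\otimes\mathbf e\|_1\le2\|g\|_2\|W-G\mathbf e\|_2+\|g^2-g\|_1 .$$
This is at most $\theta$ for large $\lambda$. ∎

We fix this $G$ once and for all. Then $W\in X\cap L^{3/2}$. The field $W^{r,\xi}=\mathbb P(rG_{r,\xi}\,\xi)$ is a rotated copy of $r^{-1}W(\cdot/r)$. Hence
$$\|W^{r,\xi}\|_X=\|W\|_X,\qquad \|W^{r,\xi}\|_{3/2}=r^{1/3}\|W\|_{3/2},\qquad \|W^{r,\xi}\otimes W^{r,\xi}-G_{r,\xi}\,\xi\otimes\xi\|_1\le\theta. \tag{6}$$

### 4.2. Where to put the needle

**Lemma 4.** *Let $\kappa$ be a probability density on $\mathbb R^2$, let $0\ne A\in\mathcal S$, and put $\mu=2\|A\|_1$. Then $A$ can be approximated in $L^1$ by tensors of the form*
$$pI+\frac\mu N\sum_{j=1}^N\kappa_{\ell,\xi_j}(\cdot-y_j)\,\xi_j\otimes\xi_j,$$
*where $p\in L^1$, $\ell>0$, $N\ge1$, $y_j\in\mathbb R^2$ and $|\xi_j|=1$.*

*Proof.* A symmetric matrix $S$ with eigenvalues $\alpha\le\beta$ equals $\alpha I+(\beta-\alpha)\xi\otimes\xi$ for a unit vector $\xi$, and $\beta-\alpha\le\sqrt2\,|S|$. Approximating $A$ by simple functions, we see that $A$ is a limit of finite sums
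$$pI+\sum_ig_i\,\xi_i\otimes\xi_i,\qquad g_i\ge0,\qquad \sum_i\int g_i\le\mu .$$
Since $\xi\otimes\xi+\xi^\perp\otimes\xi^\perp=I$, we can add two terms and change $p$ so that $\sum_i\int g_i=\mu$.

Next replace $g_i$ by $g_i*\kappa_{\ell,\xi_i}$, which tends to $g_i$ in $L^1$ as $\ell\to0$. Now
$$\frac1\mu\sum_i(g_i*\kappa_{\ell,\xi_i})\,\xi_i\otimes\xi_i=\sum_i\int\kappa_{\ell,\xi_i}(\cdot-y)\,\xi_i\otimes\xi_i\ \frac{g_i(y)}{\mu}\,dy .$$
This is the average of a bounded continuous $\mathcal S$-valued function of $(i,y)$ with respect to a probability measure. It is therefore a limit of finite convex combinations of values of that function. We may take the weights to be rational. After repeating terms, we may take them to be equal. ∎

### 4.3. Reducing a stress that is constant in time

**Lemma 5.** *Let $A\in\mathcal S$, let $J$ be a compact interval, and put $C_1=3\|W\|_X$. There are fields $w_n\in C(J;X\cap L^{3/2})$ vanishing at both ends of $J$, and stresses $E_n$, such that*
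$$\partial_tw_n+\operatorname{div}(w_n\otimes w_n+E_n)\equiv\operatorname{div}A. \tag{7}$$
*Moreover $\sup_t\|w_n\|_{3/2}\to0$, and for all large $n$,*
$$\sup_t\|w_n\|_X\le C_1\|A\|_1^{1/2},\qquad [E_n]\le\tfrac14\|A\|_1 .$$

*Proof.* We may assume $A\ne0$ and $J=[0,T]$. Put $a=2\|A\|_1^{1/2}$. Apply Lemma 4 with the probability density
$$\kappa(x)=\frac1\pi\int_0^{2\pi}\Gamma_{\theta^2}(x-\mathbf e\cos s)\,\sin^2s\,ds .$$
We obtain $p,\ell,N,y_j,\xi_j$ such that
$$\|A-pI-A_*\|_1\le\theta a^2,\qquad A_*=\frac{a^2}{2N}\sum_{j=1}^N\kappa_{\ell,\xi_j}(\cdot-y_j)\,\xi_j\otimes\xi_j. \tag{8}$$
Put $\tau=\theta^2\ell^2$, so that
$$\kappa_{\ell,\xi}(x)=\frac1\pi\int_0^{2\pi}\Gamma_\tau(x-\ell\xi\cos s)\,\sin^2s\,ds. \tag{9}$$
These quantities are now fixed. All limits below are taken as $n\to\infty$ and are uniform in $t$.

**The oscillating needle.** Let
$$\nu=\frac{2\pi nN}{T},\qquad r=\frac a{\ell\nu},$$
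so that $r\to0$. Divide $J$ into $nN$ slots of length $2\pi/\nu$, and label them cyclically by $1,\dots,N$. In a slot with label $j$, put
$$c(t)=y_j+\ell\xi_j\cos\nu t,\qquad \rho(t,x)=G_{r,\xi_j}(x-c(t)).$$
Define the momentum, the momentum flux and the force by
$$\begin{aligned}
m&=r^2\rho\,\dot c=-ar\sin(\nu t)\,\rho\,\xi_j,\\
M&=r^2\rho\,\dot c\otimes\dot c=a^2\sin^2(\nu t)\,\rho\,\xi_j\otimes\xi_j,\\
f&=r^2\rho\,\ddot c=-a^2\ell^{-1}\cos(\nu t)\,\rho\,\xi_j .
\end{aligned}$$
Since $\partial_t\rho=-\dot c\cdot\nabla\rho$, they satisfy Newton's law
$$\partial_tm+\operatorname{div}M=f. \tag{10}$$
This holds on all of $J$, because $m$ vanishes at the ends of each slot. For the same reason, the field
$$V=\mathbb Pm=-a\sin(\nu t)\,W^{r,\xi_j}(\cdot-c(t))$$
lies in $C(J;X\cap L^{3/2})$. By (6) and $\|\rho\|_1=1$,
$$\|V\|_X\le a\|W\|_X,\qquad \|V\|_{3/2}\to0,\qquad \|V\otimes V-M\|_1\le\theta a^2,\qquad \|f\|_1\le a^2/\ell. \tag{11}$$

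**Averaging.** Let $\langle\cdot\rangle$ denote the time average over $J$. By (10), $\langle f\rangle=\operatorname{div}\langle M\rangle$. Each label occupies a fraction $1/N$ of $J$, so (9) gives
$$e^{\tau\Delta}\langle M\rangle=\frac{a^2}{2N}\sum_{j=1}^N(G_{r,\xi_j}*\kappa_{\ell,\xi_j})(\cdot-y_j)\,\xi_j\otimes\xi_j\longrightarrow A_*\quad\text{in }L^1. \tag{12}$$

**The corrector.** Define
$$w_n(t)=V(t)-\mathbb Pe^{\tau\Delta}\int_0^t\big(f(s)-\langle f\rangle\big)\,ds .$$
The force $f$ has period $T/n$. So the integral vanishes at every multiple of $T/n$, and its $L^1$ norm is at most $2a^2T/(\ell n)$. The fixed operator $\mathbb Pe^{\tau\Delta}$ is bounded from $L^1$ to $X\cap L^{3/2}$. Hence $w_n\in C(J;X\cap L^{3/2})$, it vanishes at both ends of $J$, and
$$w_n-V\to0\quad\text{in }X\cap L^{3/2}. \tag{13}$$
Together with (11), this gives both bounds on $w_n$.

**The new stress.** By (10) and (2),
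$$\partial_tw_n\equiv f-\operatorname{div}M-e^{\tau\Delta}f+e^{\tau\Delta}\langle f\rangle\equiv\operatorname{div}\big(e^{\tau\Delta}\langle M\rangle-M-B_\tau f\big).$$
So (7) holds with the piecewise continuous tensor
$$E_n=(M-w_n\otimes w_n)+B_\tau f+\big(A-pI-e^{\tau\Delta}\langle M\rangle\big).$$
We estimate its three terms in $L^1$.

* The first is at most $\theta a^2+o(1)$, by (11) and (13).
* The second is at most $4\theta\ell\cdot a^2/\ell=4\theta a^2$, by (2) and (11).
* The third is at most $\theta a^2+o(1)$, by (8) and (12).

Since $6\theta a^2=\frac{24}{100}\|A\|_1$, we get $[E_n]\le\frac14\|A\|_1$ for large $n$. ∎

### 4.4. The iteration

Let $(u,R)$ be a subsolution on $[0,T]$ with $[R]\le\delta$, where $\delta>0$. We first show how to halve $\delta$.

Split $[0,T]$ into finitely many intervals so that, inside each one, $\|R(t)-A\|_1\le\delta/8$ for some time-independent $A\in\mathcal S$ with $\|A\|_1\le\delta$. Apply Lemma 5 on each interval. The resulting fields join to give $w_n\in C([0,T];X\cap L^{3/2})$ with $w_n(0)=w_n(T)=0$. For large $n$ we have $\sup_t\|w_n\|_X\le C_1\sqrt\delta$. On each interval put
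$$R_n=(R-A)+E_n-u\otimes w_n-w_n\otimes u .$$
By (3), $R_n$ is a stress. Adding (7) to the equation for $u$ shows that $(u+w_n,R_n)$ is a subsolution.

The cross terms tend to zero. To see this, fix $\eta>0$. The set $\{u(t)-\sigma:0\le t\le T\}$ is compact in $L^2$, so it is covered by finitely many balls of radius $\eta$ with centres in $C_c^\infty$. Thus each $u(t)$ is the sum of a field with $L^2$ norm at most $\eta$ and a field with $L^3$ norm at most $C_\eta$, where $C_\eta$ does not depend on $t$. Therefore
$$\limsup_{n\to\infty}\ \sup_t\|u\otimes w_n\|_1\le\limsup_{n\to\infty}\ \sup_t\big(\eta\|w_n\|_2+C_\eta\|w_n\|_{3/2}\big)\le\eta\,C_1\sqrt\delta .$$
As $\eta$ is arbitrary, for large $n$ we have
$$[R_n]\le\frac\delta8+\frac\delta4+o(1)\le\frac\delta2 .$$

Now start with $\delta=[R]$ and repeat this step. (If $[R]=0$, take $w=0$.) We obtain subsolutions $(u^{(q)},R^{(q)})$ with $u^{(0)}=u$ and $[R^{(q)}]\le2^{-q}[R]$. The increments lie in $C([0,T];X)$, vanish at $t=0$ and $t=T$, and satisfy
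$$\sup_t\|u^{(q+1)}-u^{(q)}\|_X\le C_12^{-q/2}[R]^{1/2}.$$
Hence $u^{(q)}-u$ converges in $C([0,T];X)$ to a field $w$ with $w(0)=w(T)=0$ and $\sup_t\|w\|_X\le4C_1[R]^{1/2}$.

The velocities converge in $L^2_{\rm loc}$ and the stresses tend to zero in $L^1$, both uniformly in time. So the equation passes to the limit, and $(u+w,0)$ is a subsolution. This proves Proposition 2 with $C_0=4C_1$, and completes the proof of Theorem 1. ∎
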